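\documentclass[twocolumn,amsmath,amssymb,nofootinbib,pra,aps]{revtex4-1}
\usepackage{hyperref}
\newcommand{\gdd}{g^{\mathrm{dd}}}
\newcommand{\add}{a^{\mathrm{dd}}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ML}{\mathcal{L}}
\newcommand{\UA}{\mathrm{UA}}
\newcommand{\sump}{\sideset{}{'}\sum}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Exact and uniformly accurate theories for binary magnetic quantum droplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the quantum fluctuation term of an equal-mass dipolar Bose mixture in closed form. The energy and both chemical potential corrections reduce to three standard elliptic integrals for arbitrary densities, scattering lengths and dipole moments, and in general no elementary expression exists. We then derive one elementary approximation that covers miscible droplets, immiscible droplets and their interfaces, and prove an error bound of optimal order. For representative dysprosium droplets its relative error in the fluctuation energy is below $10^{-4}$ at every density ratio, whereas the existing immiscible approximation is in error by $24\%$ at equal densities and couplings. The bound carries over to ground state energies and critical atom numbers. As applications we determine when the single mode approximation is exact and bound the miscible-immiscible transition of a balanced droplet.
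\end{abstract}

\maketitle

\section{Introduction}

Quantum fluctuations can hold a dilute Bose gas against collapse and turn it into a self-bound liquid. Such droplets have been observed with magnetic atoms \cite{FB,Chomaz} and, following the proposal of Petrov \cite{Petrov}, with non-magnetic mixtures \cite{Cabrera,Semeghini}. The two settings meet in the binary magnetic gas (BMG), now realized with Er-Dy \cite{Trautmann} and $^{162}$Dy-$^{164}$Dy \cite{Nie}. Its droplets are predicted to be either miscible or immiscible \cite{SmithPRL,Bisset}.

These predictions use the extended Gross-Pitaevskii equation (EGPE), whose fluctuation term is an angular integral depending on both local densities \cite{Bisset} (see also \cite{Pastukhov,Boudjemaa}). The integral is known in special cases: one component \cite{Lima}, a symmetric mixture \cite{SmithPRL}, a singular interaction matrix \cite{Pastukhov}, and an impurity \cite{Bisset,SBB}. The most complete analytic treatment we know of is that of Smith, Blakie and Baillie \cite{SBB}. Their immiscible approximation (IA) is elementary but fails where the densities are comparable. Their single mode approximation (SMA) assumes a uniform density ratio and has a coefficient that is computed numerically. Neither has an error bound, and for the general case they use a lookup table. Later studies \cite{Bland,Arazo,Singh} retain the unevaluated integral.

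In this work we evaluate the integral exactly. We use the fact that the dipole-dipole interaction (DDI) has rank one in the space of components, so that the squared speed of sound can replace the angle as integration variable. The nearest precedent is due to Naidon and Petrov \cite{Naidon}, who reduced a different integral, the momentum integral of a non-magnetic mixture with unequal masses, to elliptic form by a substitution that removes an inner square root. The rank-one structure also yields an elementary uniform approximation (UA), which needs no assumption on the density ratio and has a proven error bound.

The paper proceeds as follows. In Sec.~\ref{s:egpe} we write the fluctuation energy in terms of three dimensionless variables. We obtain the closed form in Sec.~\ref{s:exact}, and the UA with its error bounds in Sec.~\ref{s:ua}. In Sec.~\ref{s:states} we apply these to ground state droplets, and in Sec.~\ref{s:trans} to the miscible-immiscible transition. All results are analytic, and the numbers quoted are direct evaluations of the formulas.

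\section{Formalism}

\subsection{EGPE formalism}\label{s:egpe}

We adopt the model of Refs.~\cite{Bisset,SBB}. Two condensates $\psi_i$ of atoms of mass $m$ have densities $n_i=|\psi_i|^2$, populations $N_i$, and dipole moments $\mu_i^m$ along $z$. The energy is
\begin{align}
E=\int d\br\,\Bigl\{&\frac{\hbar^2}{2m}\sum_i|\nabla\psi_i|^2\notag\\
&+\frac12\sum_{i,j}n_i\bigl[g_{ij}n_j+\gdd_{ij}\Phi^{\mathrm{dd}}_j\bigr]+\mathcal{E}_\mathrm{QF}\Bigr\},\label{e:E}
\end{align}
where $g_{ij}=4\pi\hbar^2a_{ij}/m$ and $\Phi^{\mathrm{dd}}_j$ is the convolution of $n_j$ with $3(1-3\cos^2\theta)/4\pi r^3$. The dipolar couplings $\gdd_{ij}=4\pi\hbar^2\add_{ij}/m$ factorize,
\begin{equation}
\gdd_{ij}=d_id_j,\qquad d_i=\sqrt{\mu_0/3}\,\mu_i^m .
\end{equation}
We allow $d_i$ to have either sign, and one of them may vanish.

\subsubsection{Quantum fluctuations in the density-spin basis}

Let $u=\cos\theta_k$ and $\tilde U_{ij}=g_{ij}+\gdd_{ij}(3u^2-1)$.\footnote{The preprint of Ref.~\cite{SBB} has $\cos^2\theta_k-1/3$ in this definition. Its kernel and its analytic results correspond to the form used here and in Ref.~\cite{Bisset}.} The quantities $I_{E\pm}/2$ of Ref.~\cite{SBB} are the eigenvalues of the matrix $M_{ij}=\sqrt{n_in_j}\,\tilde U_{ij}$. With the local density approximation and the usual neglect of the imaginary part,
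\begin{equation}
\mathcal{E}_\mathrm{QF}=\gamma_0\int_0^1du\,\operatorname{Tr}f(M),\qquad \gamma_0=\frac{8m^{3/2}}{15\pi^2\hbar^3},\label{e:QF}
\end{equation}
where $f(\lambda)=\Re\lambda^{5/2}$ vanishes for $\lambda\le0$.

Define $W=n_1d_1^2+n_2d_2^2$. If $W=0$ the integrand of Eq.~\eqref{e:QF} is constant, so we take $W>0$. The dipolar part of $M$ acts only along the unit ``density'' vector $(d_1\sqrt{n_1},d_2\sqrt{n_2})/\sqrt W$. In the basis formed by this vector and the ``spin'' vector $(d_2\sqrt{n_2},-d_1\sqrt{n_1})/\sqrt W$,
\begin{equation}
\frac MW=\begin{pmatrix}\xi&\kappa\\ \kappa&s\end{pmatrix},\qquad \xi=y+3u^2,\qquad y=x-1,\label{e:M}
\end{equation}
with
\begin{align}
x&=W^{-2}\sum_{i,j}n_in_jd_id_jg_{ij},\label{e:x}\\
s&=W^{-2}n_1n_2(g_{11}d_2^2+g_{22}d_1^2-2g_{12}d_1d_2),\\
\tau&\equiv\kappa^2=xs-W^{-2}n_1n_2(g_{11}g_{22}-g_{12}^2).\label{e:tau}
\end{align}
The last line follows from the determinant of the contact part of $M$. The eigenvalues of Eq.~\eqref{e:M} are
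\begin{equation}
\lambda_\pm=\tfrac12(\xi+s\pm D),\qquad D=\sqrt{(\xi-s)^2+4\tau}.
\end{equation}
Writing $h(\xi,s,\tau)=f(\lambda_+)+f(\lambda_-)$, we have
\begin{equation}
\mathcal{E}_\mathrm{QF}=\gamma_0W^{5/2}\F,\qquad \F(y,s,\tau)=\int_0^1du\,h .\label{e:F}
\end{equation}
Both $h$ and $\F$ are continuously differentiable for $\tau\ge0$. Subscripts $\xi,y,s,\tau$ will denote partial derivatives.

\subsubsection{Extended Gross-Pitaevskii equation}

Stationary states obey $\ML_i\psi_i=\mu_i\psi_i$, where
\begin{equation}
\ML_i=-\frac{\hbar^2\nabla^2}{2m}+\sum_j[g_{ij}n_j+\gdd_{ij}\Phi^{\mathrm{dd}}_j]+\Delta\mu_i
\end{equation}
and $\Delta\mu_i=\partial\mathcal{E}_\mathrm{QF}/\partial n_i$. Equations \eqref{e:x}--\eqref{e:tau} are rational in the densities, so $\Delta\mu_i$ is explicit once $\F$, $\F_y$, $\F_s$ and $\F_\tau$ are known.

The result is compact when both species are magnetic. Let
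\begin{align}
p_i&=n_id_i^2/W,& x_{ij}&=a_{ij}/\add_{ij},& \delta_i&=x_{ii}-x_{12},\notag\\
\Sigma&=\delta_1+\delta_2,& q&=p_1\delta_1-p_2\delta_2 .
\end{align}
Then
\begin{equation}
x=\sum_{i,j}p_ip_jx_{ij},\qquad s=p_1p_2\Sigma,\qquad \tau=p_1p_2q^2.\label{e:xst}
\end{equation}
Differentiating with respect to $p_1=1-p_2$ gives $\tau'=(p_2-p_1)q^2+2qs$ and
\begin{align}
\F'&=2q\F_y+(p_2-p_1)\Sigma\F_s+\tau'\F_\tau,\label{e:Fp}\\
\Delta\mu_1&=\gamma_0\gdd_{11}W^{3/2}\bigl(\tfrac52\F+p_2\F'\bigr),\label{e:mu1}\\
\Delta\mu_2&=\gamma_0\gdd_{22}W^{3/2}\bigl(\tfrac52\F-p_1\F'\bigr).\label{e:mu2}
\end{align}

\subsection{Exact evaluation of the quantum fluctuations}\label{s:exact}

Here we assume $\tau>0$ and $\tau\ne ys$. The case $\tau=0$ is elementary (Sec.~\ref{s:ua}), and $\tau=ys$ follows by continuity.

\subsubsection{Eigenvalue as integration variable}

Set $\zeta=\lambda-s$, and let $\alpha_\pm$ and $\beta_\pm$ be the values of $\lambda_\pm$ at $u=0$ and $u=1$, respectively. The characteristic equation $(\lambda-\xi)\zeta=\tau$ is linear in $u^2$:
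\begin{equation}
3u^2=\lambda-y-\frac\tau\zeta=\frac{(\lambda-\alpha_+)(\lambda-\alpha_-)}{\zeta}.\label{e:char}
\end{equation}
It implies $6u\,du=(1+\tau/\zeta^2)\,d\lambda$. Each branch therefore increases strictly with $u$, and
\begin{equation}
\alpha_-<\beta_-<s<\alpha_+<\beta_+ .\label{e:order}
\end{equation}
A branch contributes to $\F$ only if $\beta_\pm>0$, and then only for $\lambda$ between $e_\pm=\max(\alpha_\pm,0)$ and $\beta_\pm$. We write $\sum'$ for the sum over contributing branches and drop the label $\pm$ inside it.

On a contributing branch define
\begin{equation}
Y=\sqrt{3\lambda}\,u\,\zeta ,
\end{equation}
which has the sign of the branch label and vanishes at $\lambda=e$. By Eq.~\eqref{e:char} its square is a quartic,
\begin{align}
Y^2&=\lambda(\lambda-s)(\lambda-\alpha_+)(\lambda-\alpha_-)\notag\\
&=\zeta^4+r_2\zeta^3+r_1\zeta^2-s\tau\zeta,\label{e:quartic}
\end{align}
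with $r_2=2s-y$ and $r_1=s^2-sy-\tau$. We introduce the moments
\begin{equation}
K_j=\sump\int_e^\beta\frac{\zeta^j\,d\lambda}{Y}.
\end{equation}

Differentiating Eq.~\eqref{e:char} at fixed $u$ gives
\begin{equation}
(\partial_y\lambda,\partial_\tau\lambda,\partial_s\lambda)=\frac{(\zeta^2,\zeta,\tau)}{\zeta^2+\tau},
\end{equation}
while along a branch
\begin{equation}
\frac{f'(\lambda)\,du}{\zeta^2+\tau}=\frac{5}{4\sqrt3}\frac{\lambda^2\,d\lambda}{\zeta Y}.
\end{equation}
With $\lambda^2=(\zeta+s)^2$ we obtain
\begin{align}
\F_y&=\tfrac{5}{4\sqrt3}\,(K_3+2sK_2+s^2K_1),\label{e:Fy}\\
\F_\tau&=\tfrac{5}{4\sqrt3}\,(K_2+2sK_1+s^2K_0),\\
\F_s&=\tfrac{5}{4\sqrt3}\,\tau(K_1+2sK_0+s^2K_{-1}).\label{e:Fs}
\end{align}

These derivatives determine $\F$ itself. Homogeneity gives $\frac52h=\xi h_\xi+sh_s+2\tau h_\tau$, and $\xi h_\xi=yh_\xi+\frac12u\,\partial_uh$. Integrating over $u$, with the last term taken by parts, yields
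\begin{equation}
\F=\tfrac16\sump\beta^{5/2}+\tfrac13(y\F_y+s\F_s+2\tau\F_\tau).\label{e:euler}
\end{equation}

\subsubsection{Reduction to three elliptic integrals}

From Eq.~\eqref{e:quartic},
\begin{align}
d(\zeta^jY)=\bigl[&(j+2)\zeta^3+(j+\tfrac32)r_2\zeta^2\notag\\
&+(j+1)r_1\zeta-(j+\tfrac12)s\tau\bigr]\frac{\zeta^jd\lambda}{Y}.
\end{align}
We integrate this for $j=-1$ and $j=0$, using $Y(e)=0$ and $Y(\beta)=\sqrt{3\beta}\,(\beta-s)$:
\begin{align}
K_2&=\sump\sqrt{3\beta}-\tfrac12r_2K_1-\tfrac12s\tau K_{-1},\label{e:K2}\\
K_3&=\tfrac12\sump\sqrt{3\beta}\,(\beta-s)-\tfrac34r_2K_2\notag\\
&\quad-\tfrac12r_1K_1+\tfrac14s\tau K_0.\label{e:K3}
\end{align}
By Eqs.~\eqref{e:Fy}--\eqref{e:Fs}, the bracket in Eq.~\eqref{e:euler} is $5/(4\sqrt3)$ times
\begin{align}
&yK_3+2(ys+\tau)K_2+(ys^2+5s\tau)K_1\notag\\
&\quad+4s^2\tau K_0+s^3\tau K_{-1}.
\end{align}
Eliminating $K_3$ and then $K_2$ gives our first main result,
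\begin{align}
\F={}&\frac1{48}\sump\sqrt\beta\,\bigl(8\beta^2+10y\beta+15y^2+40\tau\bigr)\notag\\
&+\frac{5}{96\sqrt3}\bigl(c_1K_1+c_0K_0+c_{-1}K_{-1}\bigr),\label{e:exact}
\end{align}
with the polynomial coefficients
\begin{align}
c_1&=3(y^3+4y\tau+8s\tau),\\
c_0&=2s\tau(y+16s),\\
c_{-1}&=s\tau(8s^2-2ys-3y^2-8\tau).
\end{align}

It remains to put the three moments in standard form. For a given branch, $e$ is one of $0,\alpha_+,\alpha_-$. Call the other two $e_1$ and $e_2$, set $e_3=s$, and define
\begin{equation}
X_j=\frac{\beta-e_j}{e-e_j},\qquad C=\pm\sqrt{\frac{\beta-e}{\prod_{j=1}^3(e-e_j)}},
\end{equation}
where the sign is that of the branch. Since $\alpha_+\alpha_-=ys-\tau\ne0$, $e$ is a simple root of $Y^2$. By Eq.~\eqref{e:order} no root lies in $(e,\beta]$. Hence all $X_j>0$ and $C$ is real. The substitution $\lambda=e+(\beta-e)/(1+t)$ gives
\begin{equation}
\lambda-e_j=(e-e_j)\frac{t+X_j}{1+t},\qquad \frac{d\lambda}Y=-\frac{C\,dt}{T(t)},
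\end{equation}
with $T(t)=\prod_j\sqrt{t+X_j}$. Therefore
\begin{align}
K_0&=\sump2CR_F,\label{e:K0}\\
K_1&=\sump2C\bigl[(e-s)R_F+\tfrac13(\beta-e)R_J\bigr],\\
K_{-1}&=\sump\frac{2C}{e-s}\bigl[R_F-\tfrac13(X_3-1)R_D\bigr].\label{e:Km}
\end{align}
Here $R_F$, $R_J$ and $R_D$ are Carlson's symmetric elliptic integrals, which are standard library functions \cite{Carlson}:
\begin{align}
R_F(X_1,X_2,X_3)&=\frac12\int_0^\infty\frac{dt}{T(t)},\notag\\
R_J(X_1,X_2,X_3,1)&=\frac32\int_0^\infty\frac{dt}{(t+1)T(t)},\notag\\
R_D(X_1,X_2,X_3)&=\frac32\int_0^\infty\frac{dt}{(t+X_3)T(t)}.
\end{align}
Equation \eqref{e:exact} now gives $\mathcal{E}_\mathrm{QF}$ in closed form. Equations \eqref{e:Fy}--\eqref{e:Fs}, \eqref{e:K2} and \eqref{e:K3} give both $\Delta\mu_i$ from the same integrals. All arguments are real, including in the regime with unstable phonons. For $s\le0$ at most the upper branch contributes.

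\subsubsection{Absence of an elementary formula}

The elliptic integrals cannot be removed in general. Suppose $c_{-1}\neq0$. Then the quartic \eqref{e:quartic} has distinct roots and defines a curve of genus one. On this curve the differential
\begin{equation}
\omega=(c_1\zeta+c_0+c_{-1}/\zeta)\,d\lambda/Y
\end{equation}
has a double pole at the branch point $\zeta=0$ and at most simple poles elsewhere. If $\omega$ had an elementary primitive, Liouville's theorem \cite{Rosenlicht} would give $\omega=d\phi_0+\sum_jk_j\,d\phi_j/\phi_j$, with constants $k_j$ and all $\phi_j$ rational in $(\lambda,Y)$. The logarithmic terms have only simple poles, so $\phi_0$ would have exactly one pole, and that pole would be simple. No such function exists on a curve of genus one.

To apply this, take $s<0$ and $\beta_+>0$, and scale the $\gdd_{ij}$ by a common factor at fixed $n_i$ and fixed $g_{ij}-\gdd_{ij}$. In terms of the unscaled eigenvalue $W\lambda$, the quartic and the lower limit do not change, and the upper limit moves algebraically. Up to algebraic terms and factors, $\mathcal{E}_\mathrm{QF}$ is then a primitive of $\omega$. It is thus not an elementary function of the couplings.

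\subsection{Uniform approximation (UA)}\label{s:ua}

\subsubsection{Elementary form}

The IA expands in the density ratio, which is not small at an interface. We expand instead in the density-spin coupling $\kappa$. Putting $p_1=\cos^2(\varphi/2)$ in Eq.~\eqref{e:xst} gives $|\kappa|=|\frac14(\delta_1-\delta_2)\sin\varphi+\frac18\Sigma\sin2\varphi|$, so
\begin{equation}
|\kappa|\le\tfrac14|x_{11}-x_{22}|+\tfrac18|x_{11}+x_{22}-2x_{12}|\label{e:kmax}
\end{equation}
at every density ratio. For Dy mixtures this is typically a few percent.

At $\tau=0$ the eigenvalues are $\xi$ and $s$. Also $\partial_\tau\lambda_\pm=\pm1/D$, so that
\begin{equation}
h_\tau=\frac{f'(\lambda_+)-f'(\lambda_-)}{D}=\frac{15}4\int_0^1dt\,\Re\sqrt{\lambda_-+tD}.\label{e:ht}
\end{equation}
Keeping the first order in $\tau$ defines the UA,
\begin{equation}
\F^\UA=\MM_5(x)+\Re s^{5/2}+\tau\,\mathcal{G}(y,s),\label{e:UA}
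\end{equation}
where $\MM_5(x)=\int_0^1du\,f(\xi)$ is the single-component function \cite{Lima,SmithPRL} and
\begin{equation}
\mathcal{G}=\frac52\int_0^1du\,\frac{\Re\xi^{3/2}-\Re s^{3/2}}{\xi-s}.
\end{equation}
Because $h_\tau\ge0$, we also have the lower bounds
\begin{equation}
\F,\ \F^\UA\ \ge\ \MM_5(x)+\Re s^{5/2}.\label{e:lower}
\end{equation}

Both $\MM_5$ and $\mathcal G$ are elementary. Let $B=x+2>0$, $w=y-s$, and
\begin{align}
\ell&=\int_0^1du\,\Re\xi^{-1/2}=\frac1{\sqrt3}\ln\frac{\sqrt B+\sqrt3}{\sqrt{|y|}},\\
A(\rho)&=\mathrm{PV}\!\int_0^1\frac{dt}{1+\rho t^2}\notag\\
&=\begin{cases}\rho^{-1/2}\arctan\sqrt\rho,&\rho>0,\\[2pt]
\dfrac1{2\sqrt{-\rho}}\ln\Bigl|\dfrac{1+\sqrt{-\rho}}{1-\sqrt{-\rho}}\Bigr|,&\rho<0.\end{cases}
\end{align}
The known expression for $\MM_5$ is \cite{SBB}
\begin{equation}
\MM_5=\tfrac1{16}\bigl[(11x^2+4x+9)\sqrt B+5y^3\ell\bigr].\label{e:M5}
\end{equation}
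To find $\mathcal G$ we use, for $\xi>0$,
\begin{equation}
\frac{\xi^{3/2}}{\xi-s}=\sqrt\xi+\frac s{\sqrt\xi}+\frac{s^2}{(\xi-s)\sqrt\xi}.
\end{equation}
In the last term the substitution $v=u/\sqrt\xi$ turns $du/[(\xi-s)\sqrt\xi]$ into $dv/(w+3sv^2)$. The variable $v$ ends at $B^{-1/2}$, and starts at $0$ if $y>0$ or at $\infty$ if $y<0$. This gives
\begin{equation}
\tfrac25\mathcal{G}=\frac{\sqrt B}2+\Bigl(\frac y2+s\Bigr)\ell+H-\frac{\Re s^{3/2}}{w}A\Bigl(\frac3w\Bigr),\label{e:G}
\end{equation}
where
\begin{equation}
H=\begin{cases}-\dfrac{s\sqrt B}{3}\,A\Bigl(\dfrac{wB}{3s}\Bigr),&y<0,\\[8pt]
\dfrac{s^2}{w\sqrt B}\,A\Bigl(\dfrac{3s}{wB}\Bigr),&y>0.\end{cases}
\end{equation}
The function $\mathcal{G}$ is continuous by Eq.~\eqref{e:ht}, so singularities of the separate terms cancel. For $B\le0$, $\MM_5=0$ and only the last term of Eq.~\eqref{e:G} remains. The EGPE in the UA is obtained by using $\F^\UA$ in Eq.~\eqref{e:F}.

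\subsubsection{Error in the energy density}

Differentiating Eq.~\eqref{e:ht} for $\tau>0$ gives
\begin{equation}
h_{\tau\tau}=\frac{f''(\lambda_+)+f''(\lambda_-)}{D^2}-2\,\frac{f'(\lambda_+)-f'(\lambda_-)}{D^3}.
\end{equation}
This vanishes if $\lambda_+\le0$. Otherwise
\begin{equation}
h_{\tau\tau}=\frac54\begin{cases}-\bigl(\sqrt{\lambda_+}+\sqrt{\lambda_-}\bigr)^{-3},&\lambda_-\ge0,\\[2pt]
(3\sigma-4\sigma^3)\,D^{-3/2},&\lambda_-<0,\end{cases}\label{e:htt}
\end{equation}
with $\sigma=\sqrt{\lambda_+/D}$. In the first case $(\sqrt{\lambda_+}+\sqrt{\lambda_-})^2\ge D$. In the second $0<\sigma<1$, so $|3\sigma-4\sigma^3|=|\sin(3\arcsin\sigma)|\le1$. In all cases, therefore,
\begin{equation}
|h_{\tau\tau}|\le\tfrac54\bigl[(w+3u^2)^2+4\tau\bigr]^{-3/4}.\label{e:httbound}
\end{equation}

The angular integral of this bound can be controlled independently of $w$. The set of $u\ge0$ with $|w+3u^2|\le\rho$ is an interval of length at most $\sqrt{2\rho/3}$, which is the length of the set of $v\ge0$ with $\frac32v^2\le\rho$. The right side of Eq.~\eqref{e:httbound} decreases with $|w+3u^2|$, so comparing level sets gives
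\begin{equation}
|\F_{\tau\tau}|\le\frac54\int_0^\infty\frac{dv}{(\frac94v^4+4\tau)^{3/4}}=\frac{3c_*}{4\sqrt\tau},
\end{equation}
where
\begin{equation}
c_*=\frac{5\sqrt\pi\,\Gamma(1/4)}{12\sqrt6\,\Gamma(3/4)}=0.892\ldots
\end{equation}
The remainder $\R=\F-\F^\UA$ and its derivative $\R_\tau$ vanish at $\tau=0$. One integration gives $|\R_\tau|\le\frac32c_*|\kappa|$, and a second gives our other main result,
\begin{equation}
|\F-\F^\UA|\le c_*|\kappa|^3 .\label{e:bound}
\end{equation}
This holds for all $y$, $s$ and $\kappa$, including where the density and spin modes cross or become unstable.

The power of $\kappa$ is optimal. Take $y=s=\kappa>0$. Both eigenvalues stay non-negative as $\tau$ is raised from $0$ to $\kappa^2$. Using $(\sqrt{\lambda_+}+\sqrt{\lambda_-})^2\le2(\xi+s)$ in Eq.~\eqref{e:htt} gives $-h_{\tau\tau}\ge\frac54(6u^2+4\kappa)^{-3/2}$, and hence
\begin{equation}
|\R|\ge\frac{5\kappa^3}{32\sqrt{6+4\kappa}}.
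\end{equation}

\subsubsection{Error in the chemical potentials}

The two numbers $\partial_\xi\lambda_\pm$ are non-negative and sum to one, as are $\partial_s\lambda_\pm$. By Eq.~\eqref{e:ht}, $h_{\tau\xi}$ and $h_{\tau s}$ are therefore convex combinations of
\begin{equation}
\frac{15}8\int_0^1dt\,\{t\ \text{or}\ 1-t\}\,\Re(\lambda_-+tD)^{-1/2}.
\end{equation}
The integral of a product of non-negative functions does not decrease when both are rearranged in decreasing order \cite{LiebLoss}. Each integral is thus at most $\frac{15}8\int_0^1dt\,(1-t)(tD)^{-1/2}=\frac52D^{-1/2}$, and
\begin{equation}
0\le h_{\tau\xi},\,h_{\tau s}\le\tfrac52|\xi-s|^{-1/2}.
\end{equation}
Since $\R=\int_0^1du\int_0^\tau d\bar\tau\,[h_\tau(\xi,s,\bar\tau)-h_\tau(\xi,s,0)]$, it follows that $|\R_y|,|\R_s|\le\frac52\Lambda\tau$, where
\begin{equation}
\Lambda=\int_0^1\frac{du}{\sqrt{|w+3u^2|}}.
\end{equation}
This factor is finite for $w\ne0$. For $-3<w<0$ it equals $[\pi/2+\operatorname{arcosh}\sqrt{3/|w|}\,]/\sqrt3$.

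Let $\delta=\max_i|\delta_i|$. Then $|q|\le\delta$, $|\Sigma|\le2\delta$, $|\kappa|\le\delta/2$ and $|\tau'|\le\frac54\delta^2$. Inserting these in Eqs.~\eqref{e:Fp}--\eqref{e:mu2} gives
\begin{equation}
|\Delta\mu_i-\Delta\mu_i^\UA|\le\tfrac54(2\Lambda+c_*)\,\delta^3\,\gamma_0\gdd_{ii}W^{3/2}.\label{e:mubound}
\end{equation}
The error in the EGPE potential is thus also of third order. The bound degrades logarithmically as $w\to0$, where the exact expressions should be used.

\subsubsection{Reduction to earlier results}

As a check on Eq.~\eqref{e:exact}, let $\tau\to0$ with $0<s<y$. The upper branch has $\beta\to B$ and $K_1\to2\sqrt3\,\ell$, and gives Eq.~\eqref{e:M5}. The lower branch has $\beta\to s$, $K_1\to0$, $\tau K_0\to0$ and $\tau K_{-1}\to2\sqrt{3/s}$, and gives $s^{5/2}$, as it must.

Wherever $\tau=0$ the UA gives $\F$ and its three derivatives exactly, and so also both $\Delta\mu_i$. At $n_2=0$, for example, Eq.~\eqref{e:mu2} becomes
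\begin{equation}
\Delta\mu_2=\tfrac52\gamma_0\gdd_{22}W^{3/2}\int_0^1du\,(\xi-\delta_1)^2\Re\sqrt\xi ,
\end{equation}
which is the impurity limit of Refs.~\cite{Bisset,SBB}. For equal dipoles with $g_{11}=g_{22}$ and $n_1=n_2$, Eq.~\eqref{e:UA} is the same-shape result of Ref.~\cite{SmithPRL}. Finally, the SMA coefficient of Ref.~\cite{SBB} is $\gamma_\mathrm{sma}=\frac52\gamma_0(W/n)^{5/2}\F$, with $n=n_1+n_2$ and $n_i\propto N_i$. Equation~\eqref{e:exact} gives it in closed form.

\section{Results}

\subsection{Stationary droplet states}\label{s:states}

We fix $N_1/N_2$ and let $E_0(N)$ be the infimum of Eq.~\eqref{e:E} at $N=N_1+N_2$. We define $E_\UA(N)$ and $E_\mathrm{sma}(N)$ in the same way for the two approximate theories.

We will use a standard rescaling (cf.~\cite{Petrov}). Multiply the fluctuation term of any of these theories by $\nu>0$ and put $\psi_i(\br)=\nu^{-1}\phi_i(\br/\nu)$. The energy becomes $\nu^{-1}$ times the original functional of $\phi_i$, which contains $N/\nu$ atoms. Hence the ground state energy changes as
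\begin{equation}
E(N)\to\nu^{-1}E(N/\nu).\label{e:scale}
\end{equation}

\subsubsection{Miscible and immiscible droplets in the UA}

Define
\begin{equation}
\eta=\max_{0\le p_1\le1}\frac{c_*|\kappa|^3}{\MM_5(x)},
\end{equation}
and suppose $\eta<1$. Equations \eqref{e:lower} and \eqref{e:bound} give $(1-\eta)\F^\UA\le\F\le(1+\eta)\F^\UA$ at every point of every state. Taking infima and using Eq.~\eqref{e:scale},
\begin{equation}
\frac{E_\UA\bigl(\frac N{1-\eta}\bigr)}{1-\eta}\le E_0(N)\le\frac{E_\UA\bigl(\frac N{1+\eta}\bigr)}{1+\eta}.\label{e:sandwich}
\end{equation}
Two UA energies thus enclose the EGPE ground state energy, whatever the domain structure. For the critical number $N_c=\inf\{N:E_0(N)<0\}$ it follows that
\begin{equation}
(1-\eta)N_c^\UA\le N_c\le(1+\eta)N_c^\UA .
\end{equation}

\begin{table}
\caption{\label{t:eta}Bounds on the UA error, valid at all density ratios, for the Dy droplets in Figs.~3 and 4 of Ref.~\cite{SBB} ($\add_{ij}=130.1a_0$). The second column is Eq.~\eqref{e:kmax}. The third is Eq.~\eqref{e:M5} at the smallest value of $x$. The bounds are unchanged on exchanging $a_{11}$ and $a_{22}$.}
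\begin{ruledtabular}
\begin{tabular}{lccc}
$\{a_{11},a_{22},a_{12}\}/a_0$&$|\kappa|\le$&$\MM_5\ge$&$\eta\le$\\ \hline
$\{70,70,75\}$&0.0097&1.39&$6\times10^{-7}$\\
$\{70,70,65\}$&0.0097&1.36&$6\times10^{-7}$\\
$\{70,85,84.5\}$&0.0423&1.39&$5\times10^{-5}$\\
$\{70,85,65\}$&0.0529&1.38&$1\times10^{-4}$\\
$\{85,70,60\}$&0.0625&1.35&$2\times10^{-4}$\\
$\{85,70,30\}$&0.121&1.15&$1.4\times10^{-3}$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{t:eta} lists $\eta$ for the droplets of Ref.~\cite{SBB}. The first four rows are the miscible and immiscible cases whose density profiles are shown there. For these rows $-3<w<-0.29$, so $\Lambda<2$. Equation \eqref{e:mubound} then limits the error in $\Delta\mu_i$ to $0.7\%$ of the leading term $\frac52\gamma_0\gdd W^{3/2}\MM_5$, and to about $10^{-4}$ of it in the first two rows.

For comparison, consider the IA for equal dipoles and $a_{11}=a_{22}=a_{12}$. Here $\kappa=0$ and the UA is exact. The ratio of the IA to the exact fluctuation energy is
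\begin{equation}
p_1^{5/2}+p_2^{5/2}+\tfrac52\bigl(p_1^{3/2}p_2+p_2^{3/2}p_1\bigr),
\end{equation}
which is $7/2^{5/2}\approx1.24$ at $n_1=n_2$.

\subsubsection{Miscible droplets in the SMA}

From here on we take equal dipoles, $\gdd_{ij}=\gdd$. Then $p_i=n_i/n$, the contact energy density is $\frac12\gdd xn^2$, and the DDI energy depends only on $n$. Reference \cite{SBB} noted that the meanfield potentials of the two components agree when
\begin{equation}
\frac{N_1}{N_2}=\frac{g_{22}-g_{12}}{g_{11}-g_{12}},\label{e:crit}
\end{equation}
and found numerically that the SMA works best near this ratio. In our variables Eq.~\eqref{e:crit} is $q=0$, so it is also the ratio at which the density and spin modes decouple.

We can now include the fluctuations in this criterion. For a single-modal state $\psi_i=\sqrt{N_i/N}\,\psi$ with $N_1N_2>0$,
\begin{equation}
\ML_1-\ML_2=\gdd q\,n+\gamma_0(\gdd)^{5/2}\F'\,n^{3/2}.
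\end{equation}
An SMA solution solves both EGPEs if and only if this difference is constant where $n>0$. In a droplet $n$ takes a continuum of values, so the condition is $q=\F'=0$. At $q=0$, Eq.~\eqref{e:Fp} gives
\begin{equation}
\F'=\tfrac52(p_2-p_1)\,\Sigma\,\Re s^{3/2}.
\end{equation}
Thus for $g_{11}+g_{22}>2g_{12}$ the SMA is exact if and only if $N_1=N_2$ and $g_{11}=g_{22}$.

We can also bound its error whenever Eq.~\eqref{e:crit} holds with $\Sigma>0$. Let $x_0$ and $s_0$ be the values of $x$ and $s$ at $p_1=N_1/N$, with $x_0>-2$. In an arbitrary state $x=x_0+\Sigma(p_1-N_1/N)^2\ge x_0$, so $\F\ge\MM_5(x_0)$ by Eq.~\eqref{e:lower}. Also $\sum_i|\nabla\psi_i|^2\ge|\nabla\sqrt n|^2$ by the Cauchy-Schwarz inequality. The energy is therefore at least that of the SMA with its coefficient $\MM_5(x_0)+s_0^{5/2}$ reduced to $\MM_5(x_0)$. The SMA is itself variational, so Eq.~\eqref{e:scale} gives
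\begin{equation}
(1+\eta_s)E_\mathrm{sma}\bigl((1+\eta_s)N\bigr)\le E_0(N)\le E_\mathrm{sma}(N),
\end{equation}
with $\eta_s=s_0^{5/2}/\MM_5(x_0)$. For scattering lengths $\{70,85,65\}a_0$ and $N_1/N=0.8$, we have $\eta_s\approx1.2\times10^{-4}$.

\subsection{Miscible-immiscible transition}\label{s:trans}

For $a_{11}=a_{22}$, numerical studies place the transition near $a_{12}=a_{11}$ \cite{SBB}, with little dependence on $N$ \cite{Bisset}. We derive bounds from both sides for $N_1=N_2$. In terms of the local polarization $P=p_1-p_2$, Eq.~\eqref{e:xst} reads
\begin{align}
x&=x_0+s_0P^2,\qquad s=s_0(1-P^2),\notag\\
\tau&=s_0^2P^2(1-P^2),
\end{align}
where $x_0=(g_{11}+g_{12})/2\gdd$ and $s_0=(g_{11}-g_{12})/2\gdd$.

First let $0\le a_{12}\le a_{11}$, so that $0\le s_0\le x_0$. Equation \eqref{e:lower} and the convexity of $\MM_5$ and $f$ give
\begin{equation}
\F-\F|_{P=0}\ge s_0P^2\Bigl[\int_0^1du\,f'(\xi_0)-f'(s_0)\Bigr],
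\end{equation}
with $\xi_0=x_0-1+3u^2$. The mean of $\xi_0$ over $u$ is $x_0\ge s_0$, and $f'$ is convex and increasing. The bracket is therefore non-negative by Jensen's inequality. Replacing any state by $\psi_1=\psi_2=\sqrt{n/2}$ consequently raises none of the terms in Eq.~\eqref{e:E}, and
\begin{equation}
E_0(N)=E_\mathrm{sma}(N)\quad\text{for all }N .
\end{equation}
For $a_{12}<a_{11}$ the contact energy is strictly lowered unless $P=0$, so every ground state has $n_1=n_2$.

Now let $a_{12}>a_{11}$, so that $s_0<0$. The matrix \eqref{e:M} has trace $\xi_0+s_0$ and determinant $\xi_0s_0(1-P^2)$. For $\xi_0\le0$ it has no positive eigenvalue. For $\xi_0>0$ only $\lambda_+$ can be positive, and it decreases with $P^2$. Hence $\F\le\F|_{P=0}$.

Take a single-modal state whose density $n$ is even in $z$, and compare it with
\begin{equation}
(\psi_1,\psi_2)=\sqrt n\,\bigl(\cos(\tfrac\pi4+\epsilon z),\ \sin(\tfrac\pi4+\epsilon z)\bigr).
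\end{equation}
This state has the same populations and DDI energy, and no larger fluctuation energy. The total energy changes by at most
\begin{equation}
\frac{\hbar^2\epsilon^2N}{2m}-\frac{g_{12}-g_{11}}4\int d\br\,n^2\sin^2(2\epsilon z).
\end{equation}
Taking $\epsilon$ small shows that the single-modal state is not the ground state when
\begin{equation}
a_{12}-a_{11}>\frac{N}{8\pi\int d\br\,n^2z^2}.
\end{equation}
Perfect miscibility thus persists up to $a_{12}=a_{11}$ for every atom number. Beyond that point it can survive only in a window of order $1/(\bar n l_z^2)$, where $\bar n$ and $l_z$ are the density and length of the droplet.

\section{Conclusions}

We have reduced the quantum fluctuation energy of a BMG, and both chemical potential corrections, to standard elliptic integrals. The full EGPE can therefore be used without angular quadrature or lookup tables. This includes antiparallel and dipolar-nondipolar mixtures, for which $\kappa$ need not be small.

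When $\kappa$ is small, the UA replaces the fluctuation terms of both the IA and the SMA with one elementary expression. It reproduces the limits in which those theories are exact and remains accurate at interfaces. Its error bound extends to droplet energies and critical numbers. The same formulation shows when the SMA is exact and constrains the onset of immiscibility in a balanced droplet.

Our results concern the EGPE model, with equal masses, a common dipole axis, the local density approximation and the real part of the fluctuation energy. They do not bound the error of that model relative to the many-body problem. A mass imbalance, or dipoles tilted relative to each other, would spoil the form of Eq.~\eqref{e:char} and require a separate treatment.

\end{document}
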